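\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bJ}{\mathbf{J}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\re}{Re}

\title{Representation of the $\gamma$-entropy by random feedback:\\
solution of Boyd's problem and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $\gamma$-entropy of a scalar plant is its mean-square gain under a feedback
drawn uniformly from a disc. Boyd asked in 1999 for a distribution of feedback
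matrices with the same property for $m\times n$ plants. We determine all such
distributions. Over $\C$ one exists if and only if $m+n\le3$, over $\R$ if and
only if $\min(m,n)=1$ and $\max(m,n)\le5$, and it is then unique. In all other
complex sizes, no random feedback approximates the entropy better than the zero
feedback does, up to a universal factor. The formula is recovered in every size
when the gain is computed from the conditional law of the loop signals given one
scalar common noise. We apply these results to transfer matrices and barrier
functions, and show that no bounded prior on the feedback makes minimum entropy
design optimal on average.
\end{abstract}

\section{Introduction and problem formulation}

Fix $\F=\R$ or $\F=\C$, and consider the feedback loop
\begin{equation}\label{loop}
y=Gv,\qquad v=w+\Delta y .
\end{equation}
The plant $G\in\F^{m\times n}$ is deterministic, the gain $\Delta$ is a random
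matrix in $\F^{n\times m}$ with law $\mu$, and the noise $w$ is a random vector
in $\F^n$, independent of $\Delta$, with $\E[ww^*]=I_n$. The closed loop sends
$w$ to $y=G(I_n-\Delta G)^{-1}w$, so that its mean-square gain is
\[
J_\mu(G):=\E\big\|G(I_n-\Delta G)^{-1}\big\|_F^2\;\in[0,\infty],
\]
where the norm is read as $+\infty$ if $I_n-\Delta G$ is singular. For
$\gamma>0$, the $\gamma$-entropy of the plant is
\[
\Ic_\gamma(G):=-\gamma^2\log\det\big(I_m-\gamma^{-2}GG^*\big),
\qquad \|G\|<\gamma .
\]
The substitution $(G,\Delta)\to(G/\gamma,\gamma\Delta)$ reduces everything to
$\gamma=1$, which we assume from now on, and we write $\Ic=\Ic_1$. In terms of
the singular values $\sigma_i$ of $G$,
\begin{equation}\label{ell}
\Ic(G)=\sum_i\sigma_i^2\,\ell(\sigma_i),\qquad
\ell(\sigma):=\sum_{k\ge0}\frac{\sigma^{2k}}{k+1}
=-\frac{\log(1-\sigma^2)}{\sigma^2}.
\end{equation}
Boyd and Barratt \cite{BB} observed that $J_\mu=\Ic$ when $m=n=1$, $\F=\C$ and
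$\mu$ is uniform on the unit disc. The problem posed by Boyd \cite{Boyd}, in the
collection of Blondel, Sontag, Vidyasagar and Willems, is to extend this to
matrices, that is, to find a probability $\mu$, not depending on the plant, such
that
\begin{equation}\label{R}
J_\mu(G)=\Ic(G)\qquad\text{for all }G\in\F^{m\times n}\text{ with }\|G\|<1 .
\end{equation}
The original question concerns $\F=\C$. No symmetry, moment or support condition
is placed on $\mu$.

The question comes from the role of the entropy in robust control. Integrated
over frequency, it is the criterion minimized by the central $H^\infty$
controller (see \cite{MG}, and \cite{IM} in discrete time), and it is tied to
the risk-sensitive cost \cite{GD}. It is also the standard barrier function for
a spectral norm constraint. A solution of \eqref{R} would turn minimum entropy
design into the minimization of an $H^2$ cost averaged over a random model
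error. Averaged designs are now widely used under the name of domain
randomization, and have been compared with robust designs, e.g., in \cite{FLMP}.

We know of no earlier answer to Boyd's question beyond the scalar case. Two
classical subjects are related to it. The first is the existence of spherically
symmetric laws with a given marginal, studied by Eaton \cite{Eaton}, which
appears here for plants with one input or one output. The second is Calabi's
theory of K\"ahler immersions \cite{Calabi}. If \eqref{R} holds over $\C$, then
$G\mapsto G(I_n-\Delta G)^{-1}$ is a holomorphic map into $L^2(\mu)$ whose
squared norm is a multiple of the potential of the Bergman metric of the matrix
ball. Di Scala and Loi \cite{DL} (see also \cite{DIL}) showed that an
irreducible bounded symmetric domain has a K\"ahler immersion into a Hilbert
space only if it has rank one. The negative answer for $\F=\C$ and
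$\min(m,n)\ge2$ can therefore also be deduced from their theorem, although this
link does not seem to have been noticed. That theorem does not cover the rank one
sizes, the real field or approximate representations, and we do not use it.

In this paper, we decide \eqref{R} in every size and over both fields. The answer
is negative, apart from a short list of sizes for which we give the unique
solution (Theorem \ref{thmexact}). Two different obstructions occur. A random
gain of norm at most one is too weak in a typical direction when the dimension is
large. A random gain also couples loops which the entropy treats as independent.
We then show, over $\C$, that the failure cannot be repaired by allowing
multiplicative constants. If $m+n\ge4$, the best approximation of $\Ic$ by some
$J_\mu$ on the ball of radius $\rho$ loses a factor of exact order $\ell(\rho)$,
which is also the factor lost by $\Delta=0$ (Theorem \ref{thmapprox}). On the
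positive side, we give one feedback rule, the same for all plants, whose
mean-square gain is exactly $\Ic(G)$ in every size. It is no longer an exogenous
random matrix, as it depends on the conditional law of $(v,y)$ given a scalar
common noise (Theorem \ref{thmlaw}).

Section 2 collects moment formulae and two lemmas. Section 3 contains the three
theorems. Section 4 draws their consequences for transfer matrices, for the
barrier property and for controller design.

\medskip
\noindent{\bf Notations.} We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$
for the spectral norm, $\langle A,B\rangle=\tr(A^*B)$, $\|A\|_F^2=\langle
A,A\rangle$, and $A^{-*}=(A^{-1})^*$. Throughout, $N:=\max(m,n)$. For
$M\in\F^{n\times m}$, the polar factor $\sgn(M)$ is the unique partial isometry
$K$ such that $M=KQ$, with $Q$ nonnegative Hermitian and $\ran Q$ equal to the
initial space of $K$. This space is $(\ker M)^\perp$.

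\section{Preliminaries}

Let $\delta$ be a scalar random variable, uniform on the unit disc if $\F=\C$,
and with density $1-|x|$ on $[-1,1]$ if $\F=\R$. Its moments are
\begin{equation}\label{momdelta}
\begin{array}{ll}
\displaystyle \E[\delta^j\bar\delta^k]=\frac{1_{j=k}}{k+1} & \text{if }\F=\C,\\[3mm]
\displaystyle \E[\delta^{2k}]=\frac1{(k+1)(2k+1)},\quad \E[\delta^{2k+1}]=0
& \text{if }\F=\R .
\end{array}
\end{equation}
For a bounded scalar random variable $X$ and small $s\in\F$, we have
\begin{equation}\label{series}
\E|1-sX|^{-2}=\sum_{j,k\ge0}s^j\bar s^k\,\E[X^j\bar X^k].
\end{equation}
Over $\R$, the right side is $\sum_k(k+1)s^k\E[X^k]$. In both cases
\eqref{momdelta} gives
\begin{equation}\label{scalar}
\E|1-s\delta|^{-2}=\ell(|s|),\qquad s\in\F,\ |s|<1 .
\end{equation}

Let $\theta_N$ be the first coordinate of a vector uniformly distributed on the
unit sphere of $\F^N$. Its law is invariant under multiplication by scalars of
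modulus one, and it is classical that
\begin{equation}\label{momtheta}
\E|\theta_N|^{2k}=\binom{N-1+k}{k}^{-1}\ \ (\F=\C),\qquad
\E[\theta_N^{2k}]=\frac{1\cdot3\cdots(2k-1)}{N(N+2)\cdots(N+2k-2)}\ \ (\F=\R).
\end{equation}
For $\F=\C$ and $N\ge2$, it follows that
\begin{equation}\label{phi}
\varphi_N(r):=\E|1-r\theta_N|^{-2}=\sum_{k\ge0}\binom{N-1+k}{k}^{-1}r^{2k},
\qquad 0\le r\le1 .
\end{equation}
Thus $\varphi_N$ is increasing and $\varphi_N\le\varphi_2=\ell$. For $p\ge2$, the
identity
$\binom{p+k}{k}^{-1}=\frac p{p-1}\big[\binom{p-1+k}{k}^{-1}-\binom{p+k}{k+1}^{-1}\big]$
makes the series telescope at $r=1$, and so
\begin{equation}\label{phi1}
\varphi_N(1)=\frac{N-1}{N-2},\qquad N\ge3 .
\end{equation}

Our first lemma computes the gain of rank one plants. It shows in particular that
only bounded gains need to be considered.

\begin{Lemma}\label{lemrank}
For unit vectors $u\in\F^m$, $e\in\F^n$, and $s\in\F$,
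\begin{equation}\label{rankone}
J_\mu(s\,ue^*)=|s|^2\,\E\,|1-s\,e^*\Delta u|^{-2}.
\end{equation}
If $J_\mu$ is bounded on $\{\|G\|<\rho\}$ for some $\rho>0$, then
$\|\Delta\|\le1/\rho$ a.s.
\end{Lemma}

\begin{proof}
Set $G=sue^*$ and $X=e^*\Delta u$. Then $\det(I_n-\Delta G)=1-sX$ and
$G(I_n-\Delta G)=(1-sX)G$, which gives \eqref{rankone}. If $J_\mu$ is bounded on
the ball, Tonelli's theorem yields
\[
\E\int_{|s|<\rho}\frac{|s|^2}{|1-sX|^2}\,ds<\infty ,
\]
where $ds$ is the Lebesgue measure of $\F$. When $|X|>1/\rho$, the integrand has
a singularity of order two at the interior point $1/X$, which is not integrable
in dimension one or two. Hence $|e^*\Delta u|\le1/\rho$ a.s. We conclude by
letting $(u,e)$ run through a countable dense set.
\end{proof}

When $\Delta$ is bounded, the series $\sum_{k\ge0}G(\Delta G)^k$ converges
uniformly for small $G$. The function $J_\mu$ is then given near the origin by a
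convergent power series in the entries of $G$ and their conjugates, which begins
with
\begin{equation}\label{expan}
\begin{split}
J_\mu(G)={}&\|G\|_F^2+2\re\E\langle G,G\Delta G\rangle\\
&+\E\|G\Delta G\|_F^2+2\re\E\langle G,G\Delta G\Delta G\rangle+O(\|G\|^5).
\end{split}
\end{equation}

The second lemma will be used to solve the fixed point equation of Section
\ref{seclaw}.

\begin{Lemma}\label{lempolar}
Let $\|G\|<1$, $d\in\F$ with $|d|\le1$, and $K\in\F^{n\times m}$ with
$\|K\|\le1$. Let $W\in\F^{n\times n}$ be Hermitian positive definite, and set
\[
S=(I_n-dKG)^{-1}\,W\,(I_n-dKG)^{-*}.
\]
Then $K=\sgn(SG^*)$ if and only if $K=\sgn(WG^*)$.
\end{Lemma}

\begin{proof}
The matrices $Y=I_n-dKG$ and $Z=I_m-dGK$ are invertible, and satisfy $YK=KZ$ and
$GY=ZG$. The second relation gives $Y^{-*}G^*=G^*Z^{-*}$, hence
$Y(SG^*)Z^*=WG^*$. By the first relation, for any $Q\in\F^{m\times m}$,
\[
SG^*=KQ\quad\Longleftrightarrow\quad WG^*=K\,(ZQZ^*).
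\]
Both $SG^*$ and $WG^*$ have kernel $\ker G^*$, so both polar factors have initial
space $\ran G$. Since $ZG=GY$, the matrix $Z$ maps $\ran G$ onto itself.
Therefore $Q$ is nonnegative Hermitian with range $\ran G$ if and only if $ZQZ^*$
is. The claim follows from the uniqueness of the polar decomposition.
\end{proof}

\section{Representation of the entropy}

We look for the laws $\mu$ which satisfy the local form of \eqref{R},
\begin{equation}\label{Rloc}
J_\mu(G)=\Ic(G)\qquad\text{for all }G\text{ in some neighbourhood of }0 .
\end{equation}
By Lemma \ref{lemrank}, the gain $\Delta$ is then bounded. Applying \eqref{Rloc}
to rank one plants, we get $\E|1-se^*\Delta u|^{-2}=\ell(|s|)$ for small $s$. By
\eqref{series} and \eqref{scalar}, the bounded random variables $e^*\Delta u$ and
$\delta$ have the same moments, hence the same law. Thus \eqref{Rloc} implies
\begin{equation}\label{proj}
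e^*\Delta u\ \text{ has the law of }\ \delta,\qquad
\text{for all unit vectors }u\in\F^m,\ e\in\F^n .
\end{equation}
Conversely, \eqref{proj} gives $J_\mu(G)=\Ic(G)$ for every $G$ of rank at most
one with $\|G\|<1$, by \eqref{rankone} and \eqref{scalar}. The discussion now
splits according to whether plants of rank two exist.

\subsection{Plants with one input or one output}

Suppose that $\min(m,n)=1$. Every plant has rank at most one, so \eqref{R},
\eqref{Rloc} and \eqref{proj} are equivalent. Set $\xi=\Delta$ if $m=1$, and
$\xi=\Delta^*$ otherwise. Then \eqref{proj} asks for a random vector
$\xi\in\F^N$ such that $e^*\xi$ has the law of $\delta$ for every unit vector
$e\in\F^N$.

\begin{Proposition}\label{propvector}
Such a random vector exists if and only if $N\le2$ when $\F=\C$, and if and only
if $N\le5$ when $\F=\R$. Its law is unique, and is that of the first $N$
coordinates of
\begin{itemize}
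\item[(i)] a uniform vector on the unit sphere of $\C^2$, if $\F=\C$;
\item[(ii)] $R\vartheta$, if $\F=\R$, where $\vartheta$ is uniform on the unit
sphere of $\R^5$, and $R$ is independent of $\vartheta$, with an atom of mass
$2/3$ at $1$ and density $2r/3$ on $(0,1)$.
\end{itemize}
\end{Proposition}

\begin{proof}
Uniqueness follows from the Cram\'er--Wold theorem. If $\xi$ exists, then
$|e^*\xi|\le1$ a.s. for all $e$ in a countable dense subset of the sphere, so
$|\xi|\le1$ a.s. Averaging over $e$, we obtain
\[
\E|\delta|^{2k}=\E|\xi|^{2k}\;\E|\theta_N|^{2k}\le\E|\theta_N|^{2k}.
\]
Over $\C$, the choice $k=1$ gives $1/2\le1/N$. Over $\R$, the choice $k=2$ gives
$1/15\le3/(N(N+2))$, that is, $N\le5$.

The vectors in (i) and (ii) have unitarily (resp. orthogonally) invariant laws,
so it is enough to check the moments of their first coordinate. In case (i), they
agree with \eqref{momdelta} by \eqref{momtheta} with $N=2$. In case (ii), the odd
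moments vanish, and
\[
\E[R^{2k}]\;\E[\theta_5^{2k}]
=\frac{2k+3}{3(k+1)}\cdot\frac3{(2k+1)(2k+3)}=\frac1{(k+1)(2k+1)} .
\]
The required property is clearly inherited by the first $N$ coordinates.
\end{proof}

\subsection{Plants with several inputs and outputs}

Suppose now that $\min(m,n)\ge2$ and that \eqref{Rloc} holds. Take the plant with
two real diagonal entries $G_{11}=g_1$, $G_{22}=g_2$, and all other entries equal
to zero. Its entropy $g_1^2\ell(|g_1|)+g_2^2\ell(|g_2|)$ contains no term in
$g_1^2g_2^2$. The terms of degree four in \eqref{expan} are
\[
\E\|G\Delta G\|_F^2=\sum_{i,j\le2}g_i^2g_j^2\,\E|\Delta_{ij}|^2,\qquad
2\re\E\langle G,G\Delta G\Delta G\rangle
=2\sum_{i,j\le2}g_i^3g_j\re\E[\Delta_{ij}\Delta_{ji}] .
\]
The second sum contains no term in $g_1^2g_2^2$ either. Comparing coefficients,
we find
\[
\E|\Delta_{12}|^2+\E|\Delta_{21}|^2=0 .
\]
This contradicts \eqref{proj}, according to which $\Delta_{12}$ has the law of
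$\delta$.

Together with Proposition \ref{propvector}, this settles Boyd's problem.

\begin{Theorem}\label{thmexact}
A probability $\mu$ satisfying \eqref{R} exists if and only if
\begin{itemize}
\item[(i)] $m+n\le3$, when $\F=\C$;
\item[(ii)] $\min(m,n)=1$ and $\max(m,n)\le5$, when $\F=\R$.
\end{itemize}
It is then unique, and given by Proposition \ref{propvector}. In all other sizes,
there is no probability $\mu$ such that $J_\mu=\Ic$ on a neighbourhood of the
origin.
\end{Theorem}

\subsection{Approximate representation}

In this subsection, $\F=\C$. For $0<\rho<1$, define the distortion
$D_{m,n}(\rho)$ as the infimum of $\beta/\alpha$ over all probabilities $\mu$ and
all constants $0<\alpha\le\beta<\infty$ such that
\begin{equation}\label{sandwich}
\alpha\,\Ic(G)\le J_\mu(G)\le\beta\,\Ic(G),\qquad\|G\|\le\rho .
\end{equation}
The law $\mu$ may depend on $\rho$. With no feedback at all we have
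$J_\mu(G)=\|G\|_F^2$, so that $D_{m,n}(\rho)\le\ell(\rho)$ by \eqref{ell}. This
bound diverges like $\log\frac1{1-\rho}$ as $\rho\to1$. We now show that it is of
the right order whenever \eqref{R} has no solution.

\begin{Theorem}\label{thmapprox}
Let $m+n\ge4$. Then
\[
\kappa\,\ell(\rho)\le D_{m,n}(\rho)\le\ell(\rho),\qquad 0<\rho<1,
\]
with $\kappa=(N-2)/(N-1)$ if $N\ge3$, and $\kappa=3/\pi^2$ if $m=n=2$. If
moreover $\min(m,n)=1$, then $D_{m,n}(\rho)/\ell(\rho)\to\kappa$ as $\rho\to1$.
\end{Theorem}

\begin{proof}
Let $\mu,\alpha,\beta$ satisfy \eqref{sandwich}. By Lemma \ref{lemrank},
$\rho\|\Delta\|\le1$ a.s. By \eqref{expan}, $J_\mu(G)/\Ic(G)\to1$ as $G\to0$, and
so $\beta\ge1$.

\smallskip
\noindent{\it Step 1: $N\ge3$.} Among the unit vectors $u\in\C^m$ and
$e\in\C^n$, let one lying in a space of dimension $N$ be uniformly distributed
and independent of $\Delta$, and fix the other. Given $\Delta$, the variable
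$\rho\,e^*\Delta u$ has the law of $r\theta_N$ for some $r\in[0,1]$. By
\eqref{rankone}, \eqref{phi} and \eqref{phi1}, the average of $J_\mu(\rho ue^*)$
is at most $\rho^2\varphi_N(1)$. Hence there is a plant $G$ of rank one such that
\begin{equation}\label{weak}
\|G\|=\rho,\qquad J_\mu(G)\le\rho^2\,\frac{N-1}{N-2}.
\end{equation}
Its entropy is $\rho^2\ell(\rho)$. Thus $\alpha\le1/(\kappa\ell(\rho))$, and
$\beta/\alpha\ge\kappa\ell(\rho)$.

\smallskip
\noindent{\it Step 2: $m=n=2$.} Let $1\ge t\ge\tau\ge0$ be the singular values of
$\rho\Delta$. We first use the plants $G=sI_2$, with $|s|=\rho r$ and $0<r<1$.
Averaging over the argument of $s$ makes the terms of $\sum_kG(\Delta G)^k$
orthogonal. The average of $J_\mu(sI_2)$ is therefore
\[
\rho^2r^2\sum_{k\ge0}r^{2k}\,\E\|(\rho\Delta)^k\|_F^2
\ \ge\ 2\rho^2r^2\sum_{k\ge0}r^{2k}\,\E[\tau^{2k}],
\]
because both singular values of $(\rho\Delta)^k$ are at least $\tau^k$. As
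$\Ic(sI_2)=2\rho^2r^2\ell(\rho r)\le2\rho^2r^2\ell(r)$, the upper bound in
\eqref{sandwich} gives $\sum_kr^{2k}\E[\tau^{2k}]\le\beta\ell(r)$. Integration
against $2r\,dr$ on $(0,1)$ yields
\begin{equation}\label{tau}
\E[\ell(\tau)]\le\beta\sum_{k\ge0}\frac1{(k+1)^2}=\frac{\pi^2}6\,\beta .
\end{equation}

We next use the plants $\rho ue^*$, with $u$ and $e$ uniform on the unit sphere
of $\C^2$, independent of each other and of $\Delta$. Since $\varphi_2=\ell$, the
average of $|1-\rho e^*\Delta u|^{-2}$ over $e$ is $\ell(\rho|\Delta u|)$. Given
$\Delta$, the variable $\rho^2|\Delta u|^2$ has the law of $xt^2+(1-x)\tau^2$,
with $x$ uniform on $[0,1]$. Using $t\le1$, we bound the average over both
vectors by
\[
\sum_{k\ge0}\frac1{k+1}\int_0^1\big(x+(1-x)\tau^2\big)^kdx
=\sum_{k\ge0}\frac{1+\tau^2+\dots+\tau^{2k}}{(k+1)^2}
=\sum_{j\ge0}\tau^{2j}\sum_{i>j}\frac1{i^2}\le2\,\ell(\tau),
\]
where we used $\sum_{i>j}i^{-2}\le2/(j+1)$. The lower bound in \eqref{sandwich}
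and \eqref{tau} now give $\alpha\ell(\rho)\le2\E[\ell(\tau)]\le\pi^2\beta/3$, as
required.

\smallskip
\noindent{\it Step 3: sharpness for $\min(m,n)=1$.} Take $\Delta$ uniform on the
unit sphere of $\C^N$. Then $J_\mu(G)/\Ic(G)=\varphi_N(\|G\|)/\ell(\|G\|)\le1$.
For fixed $\sigma<1$, this ratio is at least
$\min\{1/\ell(\sigma),\varphi_N(\sigma)/\ell(\rho)\}$ on $0<\|G\|\le\rho$. Hence
$\limsup_{\rho\to1}D_{m,n}(\rho)/\ell(\rho)\le1/\varphi_N(\sigma)$. We let
$\sigma\to1$ and use \eqref{phi1}.
\end{proof}

\subsection{Feedback on the conditional law}\label{seclaw}

We return to a general field $\F$. Both obstructions above come from the fact
that an exogenous gain ignores the singular directions of the plant. These
directions can be read from the law of the signals. We therefore regard $\delta$
as a common noise, independent of $w$, and replace \eqref{loop} by
\begin{equation}\label{MKV}
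y=Gv,\qquad v=w+\delta Ky,\qquad K=\sgn\big(\E[vy^*\,|\,\delta]\big),
\end{equation}
where the unknown $v$ is square integrable. The feedback is linear in the signal
$y$, and its coefficient is measurable with respect to the common noise. It is a
static form of the semi closed-loop strategies used by Pham \cite{Pham} for
conditional McKean--Vlasov equations. The rule $\Delta=\delta K$ has norm at most
one and makes no reference to $G$. The resulting value of $K$ does depend on $G$
through the signals, so there is no conflict with Theorem \ref{thmexact}.

\begin{Theorem}\label{thmlaw}
For all $m,n$ and all $G\in\F^{m\times n}$ with $\|G\|<1$, the system \eqref{MKV}
has an a.s. unique solution, and $\E|y|^2=\Ic(G)$.
\end{Theorem}

\begin{proof}
Let $K$ be any $\sigma(\delta)$-measurable matrix with $\|K\|\le1$. The first two
equations have the unique solution $v=(I_n-\delta KG)^{-1}w$, which is square
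integrable. Since $w$ is independent of $\delta$,
\[
\E[vy^*|\delta]=(I_n-\delta KG)^{-1}(I_n-\delta KG)^{-*}G^* .
\]
By Lemma \ref{lempolar} with $W=I_n$, the third equation holds if and only if
$K=\sgn(G^*)$ a.s. This proves existence and uniqueness.

Write the singular value decomposition $G=\sum_i\sigma_iu_ie_i^*$, with
$\sigma_i>0$. Then $K=\sum_ie_iu_i^*$ and $KG=\sum_i\sigma_ie_ie_i^*$, so that
\[
y=\sum_i\frac{\sigma_i}{1-\delta\sigma_i}\,(e_i^*w)\,u_i .
\]
By \eqref{scalar} and \eqref{ell}, we get
$\E|y|^2=\sum_i\sigma_i^2\ell(\sigma_i)=\Ic(G)$.
\end{proof}

The conditional expectation can be replaced by an average over a finite
population. Consider $M\ge n$ copies of the plant, driven by independent standard
Gaussian noises $w_i$, and sharing one gain:
\[
y_i=Gv_i,\qquad v_i=w_i+\delta K_My_i,\qquad
K_M=\sgn\Big(\frac1M\sum_{i=1}^Mv_iy_i^*\Big).
\]
The matrix $W_M=\frac1M\sum_iw_iw_i^*$ is a.s. positive definite. By Lemma
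\ref{lempolar}, this system has the unique solution $K_M=\sgn(W_MG^*)$. This
polar factor equals $W_MG^*(GW_M^2G^*)^{-1/2}$ on $\ran G$ and vanishes on the
orthogonal complement. As $W_M\to I_n$ a.s., we get $K_M\to\sgn(G^*)$ a.s. Since
$|y_1|\le|w_1|/(1-\|G\|)$, dominated convergence gives $\E|y_1|^2\to\Ic(G)$ as
$M\to\infty$.

\section{Applications}

\subsection{Transfer matrices and causal random feedback}

We work in discrete time, with $z$ standing for the unit delay. Stable causal
systems are then bounded analytic matrix functions on the unit disc, with the
usual norms $\|\cdot\|_\infty$ and $\|\cdot\|_2$. A {\it causal random feedback}
is a series $\Delta(z)=\sum_{j\ge0}\Delta_jz^j$ with random coefficients, such
that $\|\Delta\|_\infty\le1$ a.s. For a plant with $\|G\|_\infty<1$, set
\[
\bJ(G)=\E\big\|G(I_n-\Delta G)^{-1}\big\|_2^2,\qquad
\bI(G)=\int\Ic(G(\zeta))\,d\zeta ,
\]
where $d\zeta$ is the uniform probability on the unit circle. We say that
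$\Delta$ {\it represents the entropy over} $\F$ if its coefficients have entries
in $\F$, and $\bJ(G)=\bI(G)$ for every polynomial plant with coefficients in
$\F^{m\times n}$ such that $G(0)=0$ and $\|G\|_\infty<1$.

Let $\nu$ be the law of $\zeta\Delta(\zeta)$, where $\zeta$ is uniform on the
circle and independent of $\Delta$. For a constant matrix $G_0$ with $\|G_0\|<1$,
we have
\begin{equation}\label{reduc}
\bJ(zG_0)=J_\nu(G_0),\qquad\bI(zG_0)=\Ic(G_0).
\end{equation}
In particular, the lower bounds of Theorem \ref{thmapprox} remain valid for
causal random feedback and complex plants. For exact representation, the real
case turns out to be more rigid than in the static setting.

\begin{Proposition}\label{propdyn}
A causal random feedback representing the entropy over $\C$ exists if and only if
$m+n\le3$. Over $\R$, none exists in any size.
\end{Proposition}

\begin{proof}
Over $\C$, necessity follows from \eqref{reduc} and Theorem \ref{thmexact}. For
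sufficiency, we take the constant gain of Theorem \ref{thmexact} and integrate
\eqref{R} over the circle.

Over $\R$, consider plants whose only nonzero entry is $G_{11}=sg$. Here $s$ is a
small real number and $g$ is a real polynomial with $g(0)=0$. The only nonzero
entry of the closed loop is $sg/(1-sdg)$, with $d=\Delta_{11}$. Set
$\psi=\E[d^2]$, which is a bounded analytic function. Equating the coefficients
of $s^4$ in $\bJ$ and $\bI$ gives
\begin{equation}\label{order4}
\E\|dg^2\|_2^2+2\langle g,\psi g^3\rangle_2=\tfrac12\|g^2\|_2^2 ,
\end{equation}
where $\langle\cdot,\cdot\rangle_2$ is the inner product of $H^2$. Replace $g$ by
$z^pg$, with $2p>\deg g$. The two norms are unchanged, while the inner product
becomes $\langle g,z^{2p}\psi g^3\rangle_2=0$. It follows that $\langle g,\psi
g^3\rangle_2=0$ for every such $g$.

Now take $g=z+\varepsilon z^{j+3}$, with $j\ge0$. The coefficient of
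$\varepsilon$ in $\langle g,\psi g^3\rangle_2$ is
\[
\langle z^{j+3},\psi z^3\rangle_2+3\langle z,\psi z^{j+5}\rangle_2 ,
\]
which is the $j$-th Taylor coefficient of $\psi$. Hence $\psi=0$. For
$x\in(-1,1)$, the value $d(x)$ is real and $\E[d(x)^2]=0$. Thus a.s. $d$ vanishes
at all rational points of $(-1,1)$, and so $d=0$ a.s. This contradicts
\eqref{order4}.
\end{proof}

For scalar real plants, the formula of Boyd and Barratt survives as a limit. Take
$\Delta(z)=\sqrt\eta\,z^p$, with $\eta$ uniform on $[0,1]$. For a real polynomial
$g$ with $\|g\|_\infty<1$,
\[
\bJ(g)=\sum_{j,k\ge0}\E\big[\eta^{(j+k)/2}\big]\,
\big\langle z^{pj}g^{j+1},z^{pk}g^{k+1}\big\rangle_2 .
\]
Each term with $j\ne k$ vanishes for large $p$, and all terms are dominated by
$\|g\|_\infty^{j+k+2}$. Hence $\bJ(g)\to\sum_k\|g^{k+1}\|_2^2/(k+1)=\bI(g)$ as
$p\to\infty$.

\subsection{Mean-square gain as a barrier function}

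Let $\F=\C$. The entropy keeps a design away from the boundary of the unit ball,
and one may ask whether a mean-square gain can at least share this property. We
call $J_\mu$ a {\it barrier} if it is bounded on compact subsets of
$\{\|G\|<1\}$ and tends to infinity as $\|G\|\uparrow1$.

\begin{Proposition}
Some $J_\mu$ is a barrier if and only if $\max(m,n)\le2$. For $m=n=2$, the Haar
measure $\mu$ of the unitary group is such a law, and
\begin{equation}\label{haar}
J_\mu(G)=(\sigma_1^2+\sigma_2^2)\int_0^1
\frac{dx}{1-x\sigma_1^2-(1-x)\sigma_2^2},\qquad\|G\|<1 .
\end{equation}
\end{Proposition}

\begin{proof}
Suppose that $N\ge3$ and that $J_\mu$ is bounded on compact subsets of the ball.
Then $\|\Delta\|\le1$ a.s. by Lemma \ref{lemrank}. The argument leading to
\eqref{weak} provides, for each $\rho<1$, a plant with $\|G\|=\rho$ and
$J_\mu(G)\le2$. So $J_\mu$ is not a barrier. If $m+n\le3$, we use Theorem
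\ref{thmexact}.

Let $m=n=2$, let $\Delta$ be Haar unitary, and set $A=\Delta G$. Since $\Delta$
is unitary and its law is invariant under scalar rotations,
$J_\mu(G)=\sum_{k\ge0}\E\|A^{k+1}\|_F^2$. Denote by $\chi_k(A)$ the trace of the
$k$-th symmetric power of $A$, with $\chi_{-1}=0$, and set
$\chi_k'(A)=\det(A)\chi_{k-1}(A)$. The Cayley--Hamilton theorem gives
\[
A^{k+1}=\chi_k(A)A-\chi_k'(A)I_2,\qquad
\chi_k(A)\tr A=\chi_{k+1}(A)+\chi_k'(A).
\]
Expanding the square, we obtain
\[
\|A^{k+1}\|_F^2=\|G\|_F^2\,|\chi_k(A)|^2
-2\re\big(\overline{\chi_k'(A)}\,\chi_{k+1}(A)\big).
\]
For $k\ge1$, the functions $\chi_k'$ and $\chi_{k+1}$ are the characters of
irreducible representations of dimensions $k$ and $k+2$. By Schur's orthogonality
relations, the last term has mean zero, and
\[
\E|\chi_k(\Delta G)|^2=\frac{\chi_k(G^*G)}{k+1}
=\int_0^1\big(x\sigma_1^2+(1-x)\sigma_2^2\big)^kdx .
\]
Summing over $k$ proves \eqref{haar}. Its right side is continuous on the ball,
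and is at least $-\log(1-\|G\|^2)$.
\end{proof}

The size $2\times2$ is thus intermediate. The Haar gain is a barrier, and by
\eqref{haar} it equals the entropy on plants of rank one, but by Theorem
\ref{thmapprox} no $J_\mu$ is comparable to the entropy on the whole ball.

\subsection{Minimum entropy design and averaged design}

Two different criteria may still have the same minimizers. We show that this
fails already for Parrott's completion problem \cite{Parrott}, in which one
chooses the entry $k$ of
\[
G(k)=\begin{pmatrix}a&b\\c&k\end{pmatrix},
\]
the entries $a,b,c$ being given and small. Larger sizes reduce to this one by
bordering with zeros. On $\{k:\|G(k)\|<1\}$, minimizing the entropy amounts to
maximizing
\[
\det\big(I_2-G(k)G(k)^*\big)=1-|a|^2-|b|^2-|c|^2-|k|^2+|ak-bc|^2 .
\]
This is a strictly concave quadratic function of $k$, with maximum at the central
solution
\[
k^*=-\frac{\bar a\,b\,c}{1-|a|^2},
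\]
which lies in the above set when $a,b,c$ are small. In the dynamic version, the
closed loop is $zG(K(z))$ and the controller $K$ is a stable causal scalar
system. Pointwise minimization on the circle shows that the minimum entropy
controller is the constant $K=k^*$.

\begin{Proposition}
\begin{itemize}
\item[(i)] Let $\mu$ be any probability with bounded support in
$\C^{2\times2}$. For almost every $(a,b,c)$ in some neighbourhood of $0$ in
$\C^3$, the point $k^*$ is not a critical point of $k\mapsto J_\mu(G(k))$.
\item[(ii)] Let $\Delta$ be any $2\times2$ causal random feedback. For almost
every $(a,b,c)$ in some neighbourhood of $0$ in $\R^3$, the minimum entropy
controller is not a local minimizer of $K\mapsto\bJ(zG(K))$, even among real
constant controllers.
\end{itemize}
\end{Proposition}

\begin{proof}
The entry $(i,j)$ of $G\Delta G$ involves only row $i$ and column $j$ of $G$. It
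therefore omits one of the four variables $a,b,c,k$. Consequently, no monomial of
$\E\|G\Delta G\|_F^2$ involves all four of them, with or without conjugation.

(i) Let $\Phi(a,b,c)$ be the value at $k=k^*$ of $\partial J_\mu(G(k))/\partial\bar
k$. It is a convergent power series in $a,b,c$ and their conjugates, and we
compute its coefficient of $\bar abc$ from \eqref{expan}. The quadratic term
contributes $k^*$, hence the coefficient $-1$. Since $k^*$ has order three, the
cubic term contributes only monomials of degree two or of degree at least four.
The quartic terms contribute their coefficient of $bc\,\bar a\bar k$. This
monomial is absent from $\E\|G\Delta G\|_F^2$ by the observation above. It is
also absent from $2\re\E\langle G,G\Delta G\Delta G\rangle$, whose monomials
contain either one or three conjugated factors. The remaining terms of
\eqref{expan} contribute only monomials of degree at least four. Hence $\Phi$ is
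a nonzero real analytic function on a ball around the origin, and its zero set is
negligible.

(ii) For a constant controller, $\bJ(zG(k))=J_\nu(G(k))$ by \eqref{reduc}. The
function $z\Delta(z)$ is analytic and vanishes at the origin. Its entries, and
the products of two of them, therefore have mean zero on the circle. Thus
\eqref{expan} reduces to
\[
J_\nu(G)=\|G\|_F^2+\E\|G\tilde\Delta G\|_F^2+O(\|G\|^5),
\]
where $\tilde\Delta$ has law $\nu$. For real $a,b,c,k$, the quartic term contains
no monomial $abck$. So the derivative of $J_\nu(G(k))$ at $k=k^*$ is a real
analytic function of $(a,b,c)$ in which $abc$ has coefficient $-2$. Its zero set
is again negligible.
\end{proof}

\end{document}
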